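\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{quest}[thm]{Question}
\newcommand{\NN}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sg}{sg}

\begin{document}

\title[Stability for the three edge theorem]{Stability in the Erd\H os--S\'os problem for three edges on $k+1$ vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Erd\H os and S\'os asked which density on all large vertex sets forces three edges on four vertices in a $3$-uniform hypergraph. The answer is known to be $1/4$, and the cyclic triangles of a random tournament attain it. More generally, the threshold for three edges on $k+1$ vertices in $k$-uniform hypergraphs that are dense with respect to $(k-2)$-tuples is $2^{1-k}$, and it is attained by random tournaments of higher order.

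We solve the corresponding stability problem for every $k\ge 3$. Every almost extremal hypergraph on $n$ vertices differs in $o(n^k)$ edges from the hypergraph of directed simplices of a higher order tournament, and its subhypergraph densities are asymptotically those of the random construction. The proof rests on an exact structure theorem for reduced hypergraphs with infinitely many vertex classes.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Tur\'an problems and stability}
By Mantel's theorem a large triangle-free graph has edge density at most $\frac12+o(1)$. The stability theorem of Erd\H os and Simonovits (see~\cite{Si}) adds that a triangle-free graph of almost this density is close to a balanced complete bipartite graph. For $k$-uniform hypergraphs, or \emph{$k$-graphs}, a natural analogue of the triangle is the $k$-graph $F^{(k)}$ with three edges on $k+1$ vertices. Already the Tur\'an density of $F^{(3)}=K_4^{(3)-}$ is unknown. The extremal value is known, however, when the edges of the host have to be evenly distributed. Here we determine the extremal structure in that setting.

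\subsection{Uniformly dense hypergraphs}
We write $V^{(j)}$ for the set of $j$-subsets of a set $V$, and we abbreviate $x\cup\{v\}$ and $x\smallsetminus\{v\}$ to $x+v$ and $x-v$. Throughout, $k\ge3$ is fixed. For $G\subseteq V^{(k-2)}$ let $\cK_k(G)$ be the set of those $e\in V^{(k)}$ with $e^{(k-2)}\subseteq G$.

\begin{dfn}
A $k$-graph $H=(V,E)$ is \emph{$(d,\eta)$-dense} if every $G\subseteq V^{(k-2)}$ satisfies
\[
 |E\cap\cK_k(G)|\ge d\,|\cK_k(G)|-\eta|V|^k .
\]
For a family $\mathcal F$ of $k$-graphs, $\pi_{k-2}(\mathcal F)$ is the supremum of all $d$ such that for every $\eta>0$ there are arbitrarily large $\mathcal F$-free $(d,\eta)$-dense $k$-graphs.
\end{dfn}

For $k=3$ this is a condition on vertex subsets, and it goes back to Erd\H os and S\'os~\cite{ES}. Their problem for $F^{(3)}$ was solved by Glebov, Kr\'al', and Volec~\cite{GKV}, who proved $\pi_1(F^{(3)})=\frac14$ using flag algebras. Reiher, R\"odl, and Schacht gave another proof~\cite{RRS1} and then treated all uniformities~\cite{RRS2}.

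\begin{thm}[Three edge theorem~\cite{RRS2}]\label{thm:three}
For every $k\ge3$ we have $\pi_{k-2}(F^{(k)})=2^{1-k}$.
\end{thm}

\subsection{Higher order tournaments}
Let $V$ be linearly ordered. For a finite set $x\subseteq V$ and $v\in x$ put $\sg(x,v)=(-1)^{|\{u\in x\colon u<v\}|}$. Any distinct elements $u,v$ of a finite set $e$ satisfy
\begin{equation}\label{eq:sg}
 \sg(e-u,v)\,\sg(e-v,u)=-\sg(e,u)\,\sg(e,v).
\end{equation}
A \emph{$(k-1)$-tournament} on $V$ is a map $T\colon V^{(k-1)}\to\{\pm1\}$. It selects one of the two orientations of each $(k-1)$-set, and the order of $V$ serves only to name these orientations. A set $e\in V^{(k)}$ is a \emph{directed simplex} if $\sg(e,v)T(e-v)$ has the same value for all $v\in e$. The directed simplices form a $k$-graph $H(T)$. For $k=3$ its edges are the cyclic triangles of an ordinary tournament, a construction due to Erd\H os and Hajnal~\cite{EH}. Directed simplices in higher order were studied by Leader and Tan~\cite{LT}.

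The $k$-graph $H(T)$ never contains $F^{(k)}$. If $T$ is uniformly random and $V$ is large, then $H(T)$ is $(2^{1-k},o(1))$-dense with high probability (see~\cite[Fact~1.5 and Lemma~1.9]{RRS2}). This is the lower bound in Theorem~\ref{thm:three}, and it raises the stability problem.

\begin{quest}\label{q:main}
Are there extremal hypergraphs for Theorem~\ref{thm:three} that are essentially different from this one?
\end{quest}

To our knowledge this has not been answered for any $k\ge3$. The closest result is due to Falgas-Ravry, Pikhurko, Vaughan, and Volec~\cite{FPVV}. With the aid of flag algebra computations they showed that an $F^{(3)}$-free $3$-graph of \emph{minimum codegree} $(\frac14-o(1))n$ is close to $H(T)$ for a quasirandom tournament~$T$. Uniform density does not by itself bound the codegrees from below, even for most pairs, so their theorem does not apply here.

Much has been learnt recently about the values of uniform Tur\'an densities. Lamaison~\cite{La} proved that for $k=3$ they are determined by palette constructions, and Lin, Sun, Wang, and Zhou~\cite{LSWZ} extended this to all $k$. The value for the tetrahedron was found in~\cite{Bu,KKLLSW}. These results concern the extremal value. The Ramsey arguments behind Theorem~\ref{thm:three} and behind the reduction to palettes discard all but a tiny part of the host hypergraph, whereas Question~\ref{q:main} is about all of it.

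\subsection{The stability theorem}
For a $k$-graph $F$ on $[m]$ let $t(F,H)$ be the probability that $m$ distinct random vertices $v_1,\dots,v_m$ of $H$ induce $F$ via the map $i\mapsto v_i$. Let $t^*(F)$ be the probability that $H(T)=F$ for a uniformly random $(k-1)$-tournament $T$ on $[m]$.

\begin{thm}[Stability theorem]\label{thm:main}
For every $k\ge3$ and $\eps>0$ there are $\eta>0$ and $n_0$ with the following property. Let $H$ be a $(2^{1-k},\eta)$-dense $k$-graph on $n\ge n_0$ vertices with at most $\eta n^{k+1}$ copies of $F^{(k)}$. Then
\begin{enumerate}
\item[(a)] there is a $(k-1)$-tournament $T$ on $V(H)$ with $|E(H)\mathbin{\triangle}E(H(T))|\le\eps n^k$, and
\item[(b)] $|t(F,H)-t^*(F)|\le\eps$ for every $k$-graph $F$ with at most $1/\eps$ vertices.
\end{enumerate}
\end{thm}

A $(2^{1-k}-\eta/2,\eta/2)$-dense $k$-graph is $(2^{1-k},\eta)$-dense, so densities slightly below the threshold are covered as well. Part~(b) shows that at the threshold the one-sided density condition already forces quasirandom behaviour. For example, a large $(2^{1-k},o(1))$-dense $k$-graph contains $F^{(k)}$ as soon as its \emph{global} density exceeds $2^{1-k}$ by a constant. We can also say which further forbidden hypergraphs lower the threshold.

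\begin{cor}
A $k$-graph $F$ satisfies $\pi_{k-2}(\{F^{(k)},F\})<2^{1-k}$ if and only if it is contained in $H(T)$ for some $(k-1)$-tournament $T$.
\end{cor}

\begin{proof}
If there is no such $T$, then the random construction avoids both hypergraphs. If $F\subseteq H(T)$, then $t^*(H(T))>0$. By Theorem~\ref{thm:main}(b) every large $F^{(k)}$-free $(2^{1-k},\eta)$-dense $k$-graph then contains $F$, provided that $\eta$ is small.
\end{proof}

\subsection*{Organisation}
Section~\ref{sec:tools} collects what we need about hypergraph limits and removal. In Section~\ref{sec:reduction} we deduce Theorem~\ref{thm:main} from an exact statement about infinite reduced hypergraphs, Proposition~\ref{prop:reduced}. In Section~\ref{sec:towards} this statement is derived from a ``bipartition lemma'' and a ``sign lemma'', which are proved in Sections~\ref{sec:bip} and~\ref{sec:sign}. The case $k=3$ requires one further argument, given in Section~\ref{sec:three}. We close with some remarks in Section~\ref{sec:conc}.

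\section{Hypergraph limits and removal}\label{sec:tools}

The Lebesgue measure of a set $X$ is denoted by $|X|$. Let $\mathcal S$ be the set of nonempty subsets of $[k]$. A \emph{hypergraphon} is a Borel set $W\subseteq[0,1]^{\mathcal S}$ that is invariant under the permutations of $[k]$. It defines a random $k$-graph $\mathbb G(W)$ on $\NN$ as follows. Take independent uniform variables $\xi_S\in[0,1]$ for all $S\subseteq\NN$ with $1\le|S|\le k$, and let $e\in\NN^{(k)}$ be an edge if $(\xi_S)_{\varnothing\ne S\subseteq e}\in W$. We call the coordinates and variables with $|S|\le k-2$ \emph{low}. The conditional probability of $W$ given the low coordinates is denoted by $w$.

We use the correspondence theorem of Elek and Szegedy in the following form.

\begin{thm}[Elek and Szegedy~\cite{ElSz}]\label{thm:limit}
Let $H_n=(V_n,E_n)$ be $k$-graphs with $|V_n|\to\infty$. Let $\mathbf V$ be the ultraproduct of the sets $V_n$ along a nonprincipal ultrafilter, equip its powers with their Loeb measures, and let $\mathbf H\subseteq\mathbf V^k$ be the ultraproduct of the sets of ordered edges. Then there are a hypergraphon $W$ and symmetric measurable maps $\varphi_j\colon\mathbf V^j\to[0,1]$ for $j\in[k]$ with the following properties.
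\begin{enumerate}
\item[(i)] For a random point $(v_1,\dots,v_m)$ of $\mathbf V^m$, the variables $\varphi_{|S|}\bigl((v_i)_{i\in S}\bigr)$ with $S\subseteq[m]$ and $1\le|S|\le k$ are independent and uniform.
\item[(ii)] For $m=k$, almost surely $(v_1,\dots,v_k)\in\mathbf H$ holds if and only if these variables form a point of $W$.
\end{enumerate}
In particular, for every $k$-graph $F$ on $[m]$, the ultralimit of $t(F,H_n)$ is the probability that $\mathbb G(W)$ induces $F$ on $[m]$.
\end{thm}

Recall that every Loeb measurable subset of $\mathbf V^j$ agrees, up to a null set, with an ultraproduct of subsets of the sets $V_n^j$. To pass from subhypergraph densities to edit distance we use the induced removal lemma.

\begin{thm}[R\"odl and Schacht~\cite{RS}]\label{thm:removal}
For every possibly infinite family $\mathcal F$ of $k$-graphs and every $\eps>0$ there are $c>0$, $C$, and $n_0$ such that the following holds. Suppose that a $k$-graph on $n\ge n_0$ vertices has at most $cn^{|V(F)|}$ induced copies of each $F\in\mathcal F$ with $|V(F)|\le C$. Then one can add or delete at most $\eps n^k$ edges so that no member of $\mathcal F$ is an induced subhypergraph.
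\end{thm}

\section{Reduction to infinite reduced hypergraphs}\label{sec:reduction}

The next definition is an infinite, measurable version of the reduced hypergraphs of~\cite{RRS2}.

\begin{dfn}
A \emph{reduced $k$-graph} $\cA$ consists of a copy $\Omega_x$ of $[0,1]$ for every $x\in\NN^{(k-1)}$ and a Borel function
\[
 W_e\colon\prod_{v\in e}\Omega_{e-v}\longrightarrow[0,1]
\]
for every $e\in\NN^{(k)}$. We put $d(e)=\int W_e$ and call $\cA$ \emph{dense} if $d(e)\ge2^{1-k}$ for all $e$. To obtain the random $k$-graph $\mathbb G(\cA)$, choose independent uniform points $\omega_x\in\Omega_x$, and then include each $e$ independently with probability $W_e\bigl((\omega_{e-v})_{v\in e}\bigr)$. We call $\cA$ \emph{free} if $\mathbb G(\cA)$ is almost surely $F^{(k)}$-free.
\end{dfn}

Fixing the low variables in the definition of $\mathbb G(W)$ yields a reduced $k$-graph, which we denote by $\cA_\xi$. Conditionally on these variables, $\mathbb G(W)$ has the law of $\mathbb G(\cA_\xi)$.

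\begin{prop}\label{prop:reduced}
For every dense and free reduced $k$-graph $\cA$ there are Borel maps $T_x\colon\Omega_x\to\{\pm1\}$, where $x\in\NN^{(k-1)}$, such that
\begin{enumerate}
\item[(i)] almost surely $\mathbb G(\cA)\subseteq H(T)$ for the $(k-1)$-tournament $T(x)=T_x(\omega_x)$, and
\item[(ii)] $\lim_{a\to\infty}\int T_{z+a}=0$ for every $z\in\NN^{(k-2)}$.
\end{enumerate}
\end{prop}

For $k=3$ our hypothesis only concerns the edges inside a single vertex set. In general such a condition gives no comparable bound on the edges across three disjoint sets. In the absence of $F^{(3)}$ it does, as we show in Section~\ref{sec:three}.

\begin{lemma}\label{lem:three}
Let $k=3$ and let $W$ be a hypergraphon such that $\mathbb G(W)$ is almost surely $F^{(3)}$-free. If $\int_{U^3}w\ge\frac14|U|^3$ for every Borel set $U\subseteq[0,1]$, then $w\ge\frac14$ almost everywhere.
\end{lemma}

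\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Proposition~\ref{prop:reduced} and Lemma~\ref{lem:three}]
Consider $k$-graphs $H_n$ whose orders tend to infinity and which satisfy the hypothesis with $\eta_n\to0$. It suffices to prove that $t(F,H_n)\to t^*(F)$ for every $F$. Indeed, this gives~(b). It also gives~(a), by Theorem~\ref{thm:removal} applied to the family of all $k$-graphs that are not of the form $H(T)$, because $t^*$ vanishes on this family. We apply Theorem~\ref{thm:limit} with an arbitrary nonprincipal ultrafilter and identify the law of $\mathbb G(W)$. Note that $\mathbb G(W)$ is almost surely $F^{(k)}$-free.

\smallskip\noindent\emph{Step 1: The function $w$ is at least $2^{1-k}$ almost everywhere.}
Let $\mathbf G\subseteq\mathbf V^{k-2}$ be symmetric and measurable, and let $\mathbf K$ be the set of $k$-tuples all of whose $(k-2)$-subtuples lie in $\mathbf G$. Up to a null set, $\mathbf G$ is an ultraproduct of $(k-2)$-graphs. Hence $\mathbf H$ occupies at least a $2^{1-k}$-fraction of $\mathbf K$. For $k=3$ we take $\mathbf G=\varphi_1^{-1}(U)$ and apply Lemma~\ref{lem:three}.

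Let $k\ge4$. Consider a box $\prod_SI_S$ in the space of low coordinates such that the intervals $I_{\{1\}},\dots,I_{\{k\}}$ are disjoint. Say that $v\in\mathbf V$ has type $i$ if $\varphi_1(v)\in I_{\{i\}}$. Let $\mathbf G$ consist of the $(k-2)$-tuples of vertices of distinct types in which every nonempty subtuple, with set of types $S$ say, is mapped into $I_S$ by $\varphi_{|S|}$. As $k-2\ge2$, each tuple in $\mathbf K$ has one vertex of every type. Thus $\mathbf K$ consists of the $k!$ permuted copies of the preimage of the box. So the average of $w$ over the box is at least $2^{1-k}$, and Lebesgue's differentiation theorem completes this step.

\smallskip\noindent\emph{Step 2: The law of $\mathbb G(W)$.}
By Step~1 the reduced $k$-graph $\cA_\xi$ is almost surely dense and free. Fix a $k$-graph $F$ on $[m]$. For $Q=\{a_1<\dots<a_m\}$ let $p_\xi(Q)$ be the probability that $\mathbb G(\cA_\xi)$ induces $F$ on $Q$ via $i\mapsto a_i$. Take the maps $T_x$ from Proposition~\ref{prop:reduced} and set
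\[
 \beta(Q)=\sum_{x\in Q^{(k-1)}}\Bigl|\int T_x\Bigr| .
\]
The values of $T$ are independent, so the law of $T$ on $Q$ has total variation distance at most $\beta(Q)$ from the uniform law. In particular, each $e\in Q^{(k)}$ belongs to $H(T)$ with probability at most $2^{1-k}+\beta(Q)$. By Proposition~\ref{prop:reduced}(i) and $d(e)\ge2^{1-k}$, the hypergraphs $H(T)$ and $\mathbb G(\cA_\xi)$ disagree on $e$ with probability at most $\beta(Q)$. Therefore
\[
 |p_\xi(Q)-t^*(F)|\le\Bigl(1+\tbinom mk\Bigr)\beta(Q).
\]
Now Proposition~\ref{prop:reduced}(ii) shows that almost surely
\[
 \limsup_{a_1\to\infty}\,\cdots\,\limsup_{a_m\to\infty}\,|p_\xi(Q)-t^*(F)|=0 .
\]
The expectation of $|p_\xi(Q)-t^*(F)|$ does not depend on $Q$. By $m$ applications of Fatou's lemma it is zero. Hence $\mathbb G(W)$ induces $F$ on $[m]$ with probability $t^*(F)$. Since the ultrafilter was arbitrary, we have $t(F,H_n)\to t^*(F)$.
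\end{proof}

\section{Towards the proof of Proposition~\ref{prop:reduced}}\label{sec:towards}

As in~\cite{RRS2}, we project the functions $W_e$ to pairs of coordinates.

\begin{dfn}
Let $\cA$ be a reduced $k$-graph and $z\in\NN^{(k-2)}$. The \emph{link} $G_z$ is the multipartite graph with vertex classes $\Omega_{z+a}$, where $a\notin z$, and the following edges. For $a\ne b$, two points $\omega\in\Omega_{z+a}$ and $\omega'\in\Omega_{z+b}$ are adjacent if the integral of $W_{z+a+b}$ over its other $k-2$ variables is positive. We write $\deg_z(\omega,b)$ for the measure of the set of neighbours of $\omega$ in $\Omega_{z+b}$.
\end{dfn}

By Fubini's theorem, at almost every point where $W_e$ is positive, any two coordinates are adjacent in the relevant link. Moreover, \emph{if $\cA$ is free, then the triangles of each link form a null set.} To see this, note that the functions $W_{z+a+b}$, $W_{z+a+c}$, and $W_{z+b+c}$ share no variables apart from those in $\Omega_{z+a}$, $\Omega_{z+b}$, and $\Omega_{z+c}$. A positive measure of triangles would therefore make the integral of their product positive.

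The first half of the proof shows that all links are bipartite.

\begin{lemma}[Bipartition lemma]\label{lem:bip}
Let $\cA$ be dense and free. For every $z\in\NN^{(k-2)}$ there is a Borel map $s_z\colon V(G_z)\to\{\pm1\}$ such that almost every edge of $G_z$ joins vertices of opposite signs and $\lim_{a\to\infty}\int_{\Omega_{z+a}}s_z=0$.
\end{lemma}

A point of $\Omega_x$ is a vertex of $k-1$ links, and so it receives $k-1$ signs. The second half of the proof shows that any one of them determines the others. Given vectors $\sigma_{e-v}\in\{\pm1\}^{e-v}$ for all elements $v$ of a $k$-set $e$, we call them \emph{consistent} if
\begin{equation}\label{eq:cons}
 \sigma_{e-u}(v)=-\sigma_{e-v}(u)\qquad\text{for all distinct }u,v\in e.
\end{equation}

\begin{lemma}[Sign lemma]\label{lem:sign}
Let $\sigma_x\in\{\pm1\}^x$, where $x\in\NN^{(k-1)}$, be independent random vectors. Suppose that for every $e\in\NN^{(k)}$ the vectors $(\sigma_{e-v})_{v\in e}$ are consistent with probability at least $2^{1-k}$, and that $\lim_{a\to\infty}\mathbb E\,\sigma_{z+a}(a)=0$ for every $z\in\NN^{(k-2)}$. Then $\sigma_x(u)\sigma_x(v)$ is almost surely constant for all $x$ and all $u,v\in x$.
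\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:reduced} assuming Lemmas~\ref{lem:bip} and~\ref{lem:sign}]
Take the maps $s_z$ from the bipartition lemma and put $\sigma_x(v)=s_{x-v}(\omega_x)$. Almost surely~\eqref{eq:cons} holds for every edge $e$ of $\mathbb G(\cA)$. Since $\cA$ is dense, the sign lemma applies.

Let $J$ be the graph on $\NN^{(k-2)}$ in which two sets are adjacent if their union has size $k-1$. We label the edge between $x-u$ and $x-v$ with the constant
\[
 \lambda(x-u,x-v)=\sg(x,u)\,\sg(x,v)\,\sigma_x(u)\,\sigma_x(v).
\]
We claim that the product of the labels on any triangle of $J$ is $1$. This is clear for three subsets of one $(k-1)$-set. Every other triangle has the form $y+p$, $y+q$, $y+r$ with $|y|=k-3$. In this case set $e=y+p+q+r$ and evaluate the labels at a consistent outcome for $e$ that has positive probability. Their product is
\[
 \prod_{\{u,v\}\subseteq\{p,q,r\}}\sg(e-u,v)\,\sg(e-v,u)\,\sigma_{e-u}(v)\,\sigma_{e-v}(u)
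 =\prod_{\{u,v\}\subseteq\{p,q,r\}}\sg(e,u)\,\sg(e,v)=1
\]
by~\eqref{eq:sg} and~\eqref{eq:cons}, where both products run over the three pairs.

Next we construct $g\colon\NN^{(k-2)}\to\{\pm1\}$ with $\lambda(z,z')=g(z)g(z')$ for every edge $zz'$ of $J$. Fix $z_0$, put $g(z_0)=1$, and proceed by induction on the level $|z\smallsetminus z_0|$. The neighbours of $z$ on the previous level are the sets $z-u+p$ with $u\in z\smallsetminus z_0$ and $p\in z_0\smallsetminus z$. They induce a connected subgraph of $J$. By the claim, $\lambda(z,z')g(z')$ has the same value for all these neighbours $z'$, and we take this value as $g(z)$.

It remains to check the edges within a level. Let $z$ and $z-p+q$ be adjacent sets on the same level. If $p,q\notin z_0$, then $z-p+r$ with $r\in z_0\smallsetminus z$ is a common neighbour on the previous level. If $p,q\in z_0$, then $z-u+q$ with $u\in z\smallsetminus z_0$ is one. In both cases the claim gives the required equation.

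Replace every $s_z$ by $g(z)s_z$. This preserves the conclusion of the bipartition lemma, and now all labels are $1$. In other words, for almost every $\omega\in\Omega_x$ the number
\[
 T_x(\omega)=\sg(x,v)\,s_{x-v}(\omega)
\]
does not depend on $v\in x$. By~\eqref{eq:sg}, condition~\eqref{eq:cons} becomes $\sg(e,u)T(e-u)=\sg(e,v)T(e-v)$. This proves~(i), and~(ii) follows from $\int_{\Omega_{z+a}}s_z\to0$.
\end{proof}

\section{The bipartition lemma}\label{sec:bip}

In this section $\cA$ is a free reduced $k$-graph. We shall compare $d(e)$ with the density of a tree whose edges lie in links. When all indices in $e$ are large, the tree is a path, and the comparison shows that certain links have no large holes. This information allows us to attach a leaf to the path, and hence to handle sets $e$ containing one arbitrary index. Repeating the argument, we reach every link.

\subsection{Typical tuples}
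Fix a nonprincipal ultrafilter $\cU$ on $\NN$. For a bounded function $f$ we write
\[
 \lim_{a_1,\dots,a_m}f=\lim_{a_1\to\cU}\cdots\lim_{a_m\to\cU}f(a_1,\dots,a_m).
\]
These limits always exist and commute with continuous operations. They only depend on the increasing tuples that lie beyond any given finite set. A property of $m$-tuples is \emph{typical} if its indicator has limit $1$. For every property, either it or its negation is typical.

\begin{fact}\label{fact:hom}
If a property of $m$-tuples is typical and $Z\in\cU$, then it holds for all increasing $m$-tuples from some infinite set $Y\subseteq Z$.
\end{fact}

\begin{proof}
Call a $j$-tuple good if the limit of the indicator over the remaining $m-j$ variables is~$1$. The empty tuple is good. For a good tuple of length less than $m$, the indices extending it to a good tuple form a member of $\cU$. We can therefore choose the elements of $Y$ one at a time, each from a finite intersection of members of $\cU$, so that all increasing tuples of length at most $m$ are good.
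\end{proof}

\subsection{Poor pairs}
The \emph{two-edge walk density} at a point $\omega\in\Omega_{z+b}$ towards $a$ is
\[
 P(\omega)=\int_{N(\omega)\cap\Omega_{z+a}}\deg_z(\omega',b)\,d\omega',
\]
where $N(\omega)$ is the neighbourhood in $G_z$. The ordered pair $(a,b)$ is \emph{$\delta$-poor} in $G_z$ if $P\le\frac14+\delta$ outside a subset of $\Omega_{z+b}$ of measure at most $\delta$. The same definition applies to finite multipartite graphs, with the uniform probability measure on each class.

\begin{thm}[Triangle lemma~{\cite[Theorem~5.3]{RRS2}}]\label{thm:triangle}
For every $\delta>0$ there is an $M$ such that every finite triangle-free graph with nonempty vertex classes $V_1,\dots,V_M$ has a $\delta$-poor pair $(a,b)$ with $a<b$.
\end{thm}

The conclusion also holds for any $M$ classes of a link. Otherwise we sample many independent points from each class. The resulting graph is almost surely triangle-free, and by the law of large numbers it is unlikely to have a $\delta$-poor pair $(a,b)$ with $a<b$.

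We use poor pairs through the estimate of~\cite[Lemma~6.1]{RRS2}. Let $(a,b)$ be $\delta$-poor in $G_z$, let $f\colon\Omega_{z+b}\to[0,1]$ be measurable, and put $g(\omega')=\int_{N(\omega')\cap\Omega_{z+b}}f$ for $\omega'\in\Omega_{z+a}$. The Cauchy--Schwarz inequality and Fubini's theorem give
\begin{equation}\label{eq:poor}
 \|g\|_2^2\le\int_{\Omega_{z+b}}Pf^2\le\bigl(\tfrac14+\delta\bigr)\|f\|_2^2+\delta .
\end{equation}

\subsection{Holes}
Let $h_z(a,b)$ be the supremum of $\min\{|X|,|Y|\}$ over all measurable sets $X\subseteq\Omega_{z+a}$ and $Y\subseteq\Omega_{z+b}$ such that the edges of $G_z$ in $X\times Y$ form a null set. Since triangles are null, the neighbourhoods of almost every vertex in a third class form such a pair. Thus for distinct $a,b,c\notin z$ we have
\begin{equation}\label{eq:hole}
 \min\{\deg_z(\omega,a),\deg_z(\omega,b)\}\le h_z(a,b)\qquad\text{for almost all }\omega\in\Omega_{z+c}.
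\end{equation}
For $B\subseteq\NN$ with $|B|\le k-2$ and $m=k-|B|$ we define
\[
 \iota(B)=\lim_{a_1,\dots,a_m}h_{B\cup\{a_1,\dots,a_{m-2}\}}(a_{m-1},a_m).
\]
In particular, $\iota(z)=\lim_{a,b}h_z(a,b)$ when $|z|=k-2$. In the next lemma this quantity plays the part of the independence number in the classical proof of Mantel's theorem.

\begin{lemma}\label{lem:hole}
Every $z\in\NN^{(k-2)}$ satisfies
\begin{enumerate}
\item[(i)] $\displaystyle\lim_{a}\int_{\Omega_{z+c}}\bigl(\deg_z(\omega,a)-\iota(z)\bigr)_+\,d\omega=0$ for every $c\notin z$, and
\item[(ii)] $\displaystyle\lim_{a,b}\int_{\Omega_{z+b}}\deg_z(\omega,a)^2\,d\omega\le\iota(z)\bigl(1-\iota(z)\bigr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\iota=\iota(z)$, fix $\delta>0$, and put
\[
 X(c,a)=\{\omega\in\Omega_{z+c}\colon\deg_z(\omega,a)\ge\iota+\delta\}.
\]
Suppose that $h_z(a_i,a_j)<\iota+\delta$ for all $1\le i<j\le N$, where $N>1/\delta$, and let $c$ be a further index. By~\eqref{eq:hole} the sets $X(c,a_i)$ are disjoint up to null sets, so one of them has measure less than $\delta$.

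The property $h_z(a,b)<\iota+\delta$ is typical. By Fact~\ref{fact:hom} and the previous paragraph, for fixed $c$ the property $|X(c,a)|\ge\delta$ cannot be typical as well. As $\delta$ is arbitrary, this proves~(i). Nor can the property $|X(b,a)|\ge\delta$ of pairs $(a,b)$ be typical, as we see by taking for $a_1,\dots,a_N,c$ the first $N+1$ elements of the set provided by Fact~\ref{fact:hom}. Consequently
\begin{equation}\label{eq:back}
 \lim_{a,b}\int_{\Omega_{z+b}}\bigl(\deg_z(\omega,a)-\iota\bigr)_+\,d\omega=0 .
\end{equation}
If $\iota=0$, then~(ii) follows. Otherwise let $0<h<\iota$. For typical $(a,b)$ there is a subset of $\Omega_{z+b}$ of measure exactly $h$ on which $\deg_z(\cdot,a)\le1-h$ almost everywhere. Using~\eqref{eq:back} on its complement, we bound the limit in~(ii) by $h(1-h)^2+(1-h)\iota^2$. Now let $h\to\iota$.
\end{proof}

\subsection{Counting trees}

\begin{lemma}\label{lem:tree}
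If $B\subseteq\NN$, $|B|\le k-2$, and $m=k-|B|$, then
\[
 \lim_{a_1,\dots,a_m}d\bigl(B\cup\{a_1,\dots,a_m\}\bigr)
 \le2^{2-m}\sqrt{\iota(B)\bigl(1-\iota(B)\bigr)}\;\prod_{b\in B}\iota(B-b).
\]
\end{lemma}

\begin{proof}
All limits in this proof are taken over $a_1,\dots,a_m$. Put $e=B\cup\{a_1,\dots,a_m\}$ and $z_i=e-a_i-a_{i+1}$ for $i\in[m-1]$. Then $\Omega_{e-a_i}=\Omega_{z_i+a_{i+1}}$ and $\Omega_{e-a_{i+1}}=\Omega_{z_i+a_i}$ are two classes of $G_{z_i}$. Define $f_i\colon\Omega_{e-a_i}\to[0,1]$ for $i\in[m]$ as follows. Set $f_1=1$, and let $f_{i+1}(\omega)$ be the integral of $f_i$ over the neighbours that $\omega$ has in $\Omega_{e-a_i}$ in the link $G_{z_i}$.

For every $i$ and $\delta>0$ it is typical that $(a_i,a_{i+1})$ is $\delta$-poor in $G_{z_i}$. Otherwise this fails for all increasing tuples from an infinite set $Y$. Take the first $i-1$ elements of $Y$, then a block of $M$ elements, and then $m-i-1$ further elements. Let $z$ consist of $B$ and the chosen elements outside the block. The classes of $G_z$ indexed by the block then contradict the triangle lemma. Hence~\eqref{eq:poor} gives $\lim\|f_{i+1}\|_2\le\frac12\lim\|f_i\|_2$, and so $\lim\|f_{m-1}\|_2\le2^{2-m}$. By the Cauchy--Schwarz inequality and Lemma~\ref{lem:hole}(ii),
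\begin{equation}\label{eq:path}
 \lim\int f_m=\lim\int f_{m-1}(\omega)\deg_{z_{m-1}}(\omega,a_{m-1})\,d\omega
 \le2^{2-m}\sqrt{\iota(B)\bigl(1-\iota(B)\bigr)} .
\end{equation}

For each $b\in B$ we attach the class $\Omega_{e-b}$ as a leaf to the end $\Omega_{e-a_m}$ of this path. The relevant link is that of $y_b=e-b-a_m$. Since $W_e\le1$, and $W_e$ vanishes almost everywhere unless all edges of the resulting tree are present, we have
\begin{align*}
 d(e)&\le\int_{\Omega_{e-a_m}}f_m(\omega)\prod_{b\in B}\deg_{y_b}(\omega,a_m)\,d\omega\\
 &\le\prod_{b\in B}\iota(y_b)\int f_m+\sum_{b\in B}\int_{\Omega_{y_b+b}}\bigl(\deg_{y_b}(\omega,a_m)-\iota(y_b)\bigr)_+\,d\omega .
\end{align*}
The sets $y_b=(B-b)\cup\{a_1,\dots,a_{m-1}\}$ do not involve $a_m$. So by Lemma~\ref{lem:hole}(i) the last sum vanishes in the innermost limit. Moreover, $\lim\iota(y_b)=\iota(B-b)$ by definition. Together with~\eqref{eq:path} this proves the lemma.
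\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bip}]
We first show by induction on $|B|$ that $\iota(B)=\frac12$ whenever $|B|\le k-2$. If this holds for all sets $B-b$, which is vacuous for $B=\varnothing$, then Lemma~\ref{lem:tree} and the density of $\cA$ give
\[
 2^{1-k}\le2^{2-k}\sqrt{\iota(B)\bigl(1-\iota(B)\bigr)} .
\]
This forces $\iota(B)=\frac12$.

Now let $x\in\NN^{(k-1)}$. Counting stars with centre in $\Omega_x$, we get for every $a\notin x$
\[
 2^{1-k}\le d(x+a)\le\int_{\Omega_x}\prod_{v\in x}\deg_{x-v}(\omega,a)\,d\omega .
\]
By Lemma~\ref{lem:hole}(i), each of the $k-1$ factors exceeds $\frac12$ by an amount tending to $0$ in $L^1$ as $a\to\cU$. Hence the integral of each factor has limit at least $\frac12$, and each factor tends to $\frac12$ in $L^1$. As $\cU$ was arbitrary, this is ordinary convergence. Thus for all $z\in\NN^{(k-2)}$ and $c\notin z$,
\begin{equation}\label{eq:half}
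 \deg_z(\cdot,a)\longrightarrow\tfrac12\quad\text{in }L^1(\Omega_{z+c})\text{ as }a\to\infty .
\end{equation}

Fix $z$ and consider the closed walks $\omega_1\dots\omega_{2\ell+1}$ of $G_z$ through prescribed classes. Let $a$ be large. For almost every such walk, consecutive vertices have essentially disjoint neighbourhoods in $\Omega_{z+a}$, whence $\sum_i\deg_z(\omega_i,a)\le\ell$. By~\eqref{eq:half} this sum tends to $\ell+\frac12$ in $L^1$. So the closed walks of odd length form a null set.

Choose a vertex $\omega_0$ whose neighbourhood $N_1$ has positive measure and through which the odd closed walks are null. Let $N_{i+1}$ be the set of vertices having a positive measure of neighbours in $N_i$, and put
\[
 X=N_1\cup N_3\cup\cdots\qquad\text{and}\qquad Y=N_2\cup N_4\cup\cdots .
\]
By the choice of $\omega_0$, the set $X\cap Y$ is null. A vertex outside $Y$ has only a null set of neighbours in $X$. So almost every edge with one end in $X$ has its other end in $Y$, and the same holds with $X$ and $Y$ exchanged.

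Since $X$ has positive measure, \eqref{eq:half} yields $|Y\cap\Omega_{z+a}|\ge\frac12-o(1)$ as $a\to\infty$. Then $Y$ has positive measure too, and $|X\cap\Omega_{z+a}|\ge\frac12-o(1)$. A vertex outside $X\cup Y$ therefore has degree $o(1)$ into $\Omega_{z+a}$, so by~\eqref{eq:half} these vertices form a null set. The map $s_z$ that equals $1$ on $X$ and $-1$ elsewhere is as required.
\end{proof}

\section{The sign lemma}\label{sec:sign}

\begin{proof}[Proof of Lemma~\ref{lem:sign}]
Listing coordinates in increasing order, we regard the law $\mu_x$ of $\sigma_x$ as a probability measure on $\{\pm1\}^{k-1}$. We enlarge the index set by placing a copy $A$ of the rationals after $\NN$. If a $(k-1)$-set $x$ consists of $B\subseteq\NN$ and $m$ elements of $A$, then we put
\[
 \mu_x=\lim_{a_1,\dots,a_m}\mu_{B\cup\{a_1,\dots,a_m\}},
\]
with iterated ultralimits as in Section~\ref{sec:bip}. Thus $\mu_x$ depends only on $x\cap\NN$. If $x$ meets $A$, then its last coordinate is unbiased by hypothesis. The probability of consistency is a polynomial in the laws involved, so it is still at least $2^{1-k}$ for every $k$-subset of $\NN\cup A$. From now on $\sigma_x$ denotes a vector in the support of $\mu_x$.

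Let $e$ be a $k$-set whose last element $\beta$ lies in $A$. Among the conditions~\eqref{eq:cons} we single out
\begin{equation}\label{eq:star}
 \sigma_{e-v}(\beta)=-\sigma_{e-\beta}(v)\qquad\text{for all }v\in e-\beta .
\end{equation}
The left-hand sides are last coordinates, so for independent random vectors~\eqref{eq:star} has probability exactly $2^{1-k}$. This has the following consequence.
\begin{enumerate}
\item[$(*)$] Every $\sigma_{e-\beta}$ extends to a family of vectors satisfying~\eqref{eq:star}, and every family satisfying~\eqref{eq:star} is consistent.
\end{enumerate}

\smallskip\noindent\emph{Step 1: If $y$ meets $A$, then the support of $\mu_y$ consists of two vectors, one for each value of the last coordinate.}
Write $y=z+\beta$ with $\beta$ last. Pick $\alpha\in A$ with $\max z<\alpha<\beta$ and put $e=z+\alpha+\beta$. Given a sign $t$, choose $\sigma_{e-\beta}$ with $\sigma_{e-\beta}(\alpha)=-t$, and choose vectors $\sigma_{e-u}$ for $u\in z$ in accordance with~\eqref{eq:star}. By~$(*)$, every $\sigma_y$ with $\sigma_y(\beta)=t$ satisfies $\sigma_y(u)=-\sigma_{e-u}(\alpha)$ for all $u\in z$. So there is only one such vector.

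\smallskip\noindent\emph{Step 2: These two vectors are opposite.}
Call a coordinate \emph{frozen} if the two vectors agree in it. Let $e=z+\alpha+\beta$ be as in Step~1 and let $u\in z$. We have $\mu_{z+\alpha}=\mu_{z+\beta}$. In a consistent family, $\sigma_{z+\alpha}$ and $\sigma_{z+\beta}$ have opposite last coordinates, so they are the two vectors of this common support. By~\eqref{eq:cons}, every consistent family therefore satisfies
\begin{equation}\label{eq:frozen}
 \sigma_{e-u}(\alpha)\,\sigma_{e-u}(\beta)=\sigma_{z+\beta}(u)\,\sigma_{z+\alpha}(u)=
 \begin{cases}+1&\text{if $u$ is frozen in $z+\beta$,}\\-1&\text{otherwise.}\end{cases}
\end{equation}
It thus suffices to prove the following statement: if the last two elements $\alpha<\beta$ of a $(k-1)$-set $y$ lie in $A$, then $\sigma_y(\alpha)\sigma_y(\beta)=-1$ for both vectors $\sigma_y$.

To this end pick $u\in A$ below $\alpha$ and above all other elements of $y-\beta$. Put $e=y+u$ and $z=e-\alpha-\beta$. The sets $e-u$, $e-\alpha$, and $e-\beta$ all have the same law. If its penultimate coordinate were frozen, then $\sigma_{e-u}(\alpha)=\sigma_{e-\alpha}(u)$ would always hold, and no family would be consistent. So $u$ is not frozen in $z+\alpha$ or in $z+\beta$. By~$(*)$ there are then consistent families with either value of $\sigma_y(\beta)=-\sigma_{z+\alpha}(u)$. Hence both vectors $\sigma_y$ occur in consistent families, and~\eqref{eq:frozen} proves the statement.

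\smallskip\noindent\emph{Step 3: The original sets.}
Let $x\in\NN^{(k-1)}$, let $u,v\in x$ be distinct, and put $e=x+\beta$ with $\beta\in A$. By~$(*)$ every $\sigma_x$ belongs to a consistent family, and in this family
\[
 \sigma_x(u)\sigma_x(v)=\sigma_{e-u}(\beta)\sigma_{e-v}(\beta)
 =-\bigl(\sigma_{e-u}(\beta)\sigma_{e-u}(v)\bigr)\bigl(\sigma_{e-v}(\beta)\sigma_{e-v}(u)\bigr).
\]
By Step~2, neither bracket depends on the family. So $\sigma_x(u)\sigma_x(v)$ is constant.
\end{proof}

\section{The three-uniform case}\label{sec:three}

Only Lemma~\ref{lem:three} remains to be proved. The low variables are now $\xi_1,\xi_2,\dots$, and in $\cA_\xi$ we have $d(abc)=w(\xi_a,\xi_b,\xi_c)$. Links are indexed by single elements of $\NN$. We show that three vertex sets with too few edges across would give one set with too few edges inside.

\begin{proof}[Proof of Lemma~\ref{lem:three}]
Suppose that $D=\{w\le\frac14-\delta\}$ has positive measure for some $\delta>0$. Almost surely $\cA_\xi$ is free, the $\xi_a$ are distinct points of $(0,1)$, and every triple of distinct $\xi_a$ is a Lebesgue point of $w$. Given a set $Q\subseteq\NN$ of size $q$, we apply the hypothesis to the union of $q$ intervals of equal length centred at the points $\xi_a$ with $a\in Q$, and let this length tend to zero. At most $3q^2$ ordered triples from $Q$ have a repeated entry, so
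\begin{equation}\label{eq:local}
 \sum_{e\in Q^{(3)}}d(e)\ge\frac{q^3}{24}-\frac{q^2}2 .
\end{equation}

Call $Y\subseteq\NN$ \emph{tight} if $h_a(b,c)<\frac12(1+\delta)$ for all $a<b<c$ in $Y$. Every infinite set $Z\subseteq\NN$ has an infinite tight subset. To see this, take a nonprincipal ultrafilter $\cU$ containing $Z$. Fact~\ref{fact:hom} and~\eqref{eq:local} give $\lim_{a,b,c}d(abc)\ge\frac14$. Lemma~\ref{lem:tree} requires only freeness, and with $B=\varnothing$ it yields $\iota(\varnothing)=\frac12$. A second application of Fact~\ref{fact:hom} gives the tight subset.

Next, for every $m$ there are disjoint tight $m$-sets $Y_1$, $Y_2$, $Y_3$ with
\begin{equation}\label{eq:cross}
 d(abc)\le\tfrac14-\delta\qquad\text{for all }(a,b,c)\in Y_1\times Y_2\times Y_3 .
\end{equation}
Indeed, for infinitely many $a$ the section of $D$ at $\xi_a$ has measure at least $|D|/2$. Pass to an infinite tight set of such indices. Some $m$ of their sections have an intersection $D'\subseteq[0,1]^2$ of positive measure, and these indices form $Y_1$. Repeating this with $D'$ gives $Y_2$ and a set $D''\subseteq[0,1]$ of positive measure. Finally, choose $Y_3$ among the indices $c$ with $\xi_c\in D''$. This procedure uses that certain sets of positive measure contain infinitely many of the $\xi_a$. That holds almost surely, because only countably many such sets can arise and each is determined by finitely many of the $\xi_a$.

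Now let $Y$ be a tight set with $|Y|\le m$ and let $c\notin Y$. For $a<b$ in $Y$ we have
\[
 d(abc)\le\int_{\Omega_{\{a,c\}}}\deg_a(\omega,b)\,\deg_c(\omega,b)\,d\omega .
\]
By~\eqref{eq:hole}, for fixed $a$ and almost every $\omega$, there is at most one $b>a$ in $Y$ with $\deg_a(\omega,b)\ge\frac12(1+\delta)$. Mantel's theorem, applied to one random vertex from each class of $G_c$ indexed by $Y$, gives
\[
 \sum_{a<b}\int_{\Omega_{\{a,c\}}}\deg_c(\omega,b)\,d\omega\le\frac{m^2}4 .
\]
Consequently
\begin{equation}\label{eq:R}
 \sum_{\{a,b\}\in Y^{(2)}}d(abc)\le R,\qquad\text{where }R=\tfrac18(1+\delta)m^2+m .
\end{equation}

Consider $Q=Y_1\cup Y_2\cup Y_3$. By~\eqref{eq:R}, the triples meeting exactly two of these sets contribute at most $6mR$ to $\sum_{e\in Q^{(3)}}d(e)$. Applying~\eqref{eq:R} to $Y_i-c$ for all $c\in Y_i$ shows that the triples inside each $Y_i$ contribute at most $mR/3$. Together with~\eqref{eq:local} and~\eqref{eq:cross} this yields
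\[
 \tfrac98m^3-\tfrac92m^2\le\bigl(\tfrac14-\delta\bigr)m^3+7mR=\bigl(\tfrac98-\tfrac\delta8\bigr)m^3+7m^2,
\]
which is false for large $m$.
\end{proof}

\section{Concluding remarks}\label{sec:conc}

\subsection{Sharpness of the statements}
The limit in Proposition~\ref{prop:reduced}(ii) cannot be replaced by the assertion that every $T_x$ is balanced. If one $(k-1)$-set receives a fixed orientation and all others are oriented at random, then each $k$-set is still a directed simplex with probability exactly $2^{1-k}$.

Theorem~\ref{thm:main} does not in general remain true if density is only required with respect to $(k-3)$-graphs. When $4\mid k$, there are $F^{(k)}$-free $k$-graphs of density $2^{2-k}$ in this weaker sense (see~\cite[Section~8.2]{RRS2}, which extends a construction from~\cite{LT}). They violate part~(b).

\subsection{Quantitative stability}
Our proof uses compactness and gives no explicit relation between $\eps$ and $\eta$. For graphs, the distance from being bipartite is at most linear in the deficit in Mantel's theorem. We do not know whether the same is true here.

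\begin{quest}
Is there a constant $C_k$ with the following property? For every $\delta>0$ there is an $\eta>0$ such that every sufficiently large $F^{(k)}$-free $(2^{1-k}-\delta,\eta)$-dense $k$-graph on $n$ vertices differs from some $H(T)$ in at most $C_k\delta n^k$ edges.
\end{quest}

\begin{thebibliography}{99}

\bibitem{Bu} M. Buci\'c, \emph{The uniform Tur\'an density of the tetrahedron}, arXiv:2609.11802.

\bibitem{ElSz} G. Elek and B. Szegedy, \emph{A measure-theoretic approach to the theory of dense hypergraphs}, Adv. Math. \textbf{231} (2012), 1731--1772.

\bibitem{EH} P. Erd\H os and A. Hajnal, \emph{On Ramsey like theorems. Problems and results}, Combinatorics (Oxford, 1972), 123--140.

\bibitem{ES} P. Erd\H os and V. T. S\'os, \emph{On Ramsey--Tur\'an type theorems for hypergraphs}, Combinatorica \textbf{2} (1982), 289--295.

\bibitem{FPVV} V. Falgas-Ravry, O. Pikhurko, E. Vaughan, and J. Volec, \emph{The codegree threshold of $K_4^-$}, J. Lond. Math. Soc. \textbf{107} (2023), 1660--1691.

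\bibitem{GKV} R. Glebov, D. Kr\'al', and J. Volec, \emph{A problem of Erd\H os and S\'os on 3-graphs}, Israel J. Math. \textbf{211} (2016), 349--366.

\bibitem{KKLLSW} B. Kielak, D. Kr\'al', A. Lamaison, H. Liu, X. Shu, and Z. Wu, \emph{Solution of uniform Tur\'an's Tetrahedron Problem}, arXiv:2609.08336.

\bibitem{La} A. Lamaison, \emph{Palettes determine uniform Tur\'an density}, arXiv:2408.09643.

\bibitem{LT} I. Leader and T. S. Tan, \emph{Directed simplices in higher order tournaments}, Mathematika \textbf{56} (2010), 173--181.

\bibitem{LSWZ} H. Lin, G. Sun, G. Wang, and W. Zhou, \emph{Uniform Tur\'an densities of $k$-uniform hypergraphs}, arXiv:2605.15105.

\bibitem{RRS1} Chr. Reiher, V. R\"odl, and M. Schacht, \emph{On a Tur\'an problem in weakly quasirandom 3-uniform hypergraphs}, J. Eur. Math. Soc. \textbf{20} (2018), 1139--1159.

\bibitem{RRS2} Chr. Reiher, V. R\"odl, and M. Schacht, \emph{On a generalisation of Mantel's theorem to uniformly dense hypergraphs}, Int. Math. Res. Not. (2018), 4899--4941; arXiv:1607.07068.

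\bibitem{RS} V. R\"odl and M. Schacht, \emph{Generalizations of the removal lemma}, Combinatorica \textbf{29} (2009), 467--501.

\bibitem{Si} M. Simonovits, \emph{A method for solving extremal problems in graph theory, stability problems}, Theory of Graphs (Tihany, 1966), Academic Press, 1968, 279--319.

\end{thebibliography}

\end{document}
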